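\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\renewcommand{\H}{\mathbb H}
\renewcommand{\a}{\mathfrak a}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

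\title{On cuspidal fibres of modular parametrizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a non-constant map from a congruence modular curve to a complex curve of positive genus. We bound the total ramification of $\varphi$ at the cusps in terms of the minimal level of $\varphi$. It follows that only finitely many complex elliptic curves can be parametrized by modular units, whatever the level of the units. This was previously known for curves over $\Q$ and units whose level is the conductor. Our results answer a question of Zudilin and two questions of Brunault on higher genus. We also show that Brunault's table of 30 elliptic curves, parametrized by units with rational support, is complete.

The main bound comes from a $p$-adic inequality. We measure the set of unipotent elements in an open subgroup of $\SL_2(\Q_p)$, and show that this set is small unless the subgroup is conjugate to one of small level.
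\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve. A \emph{modular unit} is a modular function for a congruence subgroup whose zeros and poles all lie at cusps, and $E$ is said to be \emph{parametrized by modular units} if its function field is isomorphic to a field generated by such functions. When this happens, regulator integrals on $E$ can be evaluated in terms of $L$-values. Several of Boyd's conjectures on Mahler measures have been proved in this way; see \cite{zudilin}.

Zudilin \cite{zudilin} asked which curves have such a parametrization. Brunault \cite{brunault-units} considered curves $E/\Q$ of conductor $N$ and units on $Y_1(N)$ defined over $\Q$. Using Watkins's lower bound for the modular degree \cite{watkins}, he proved that only finitely many curves occur, but the resulting bound is too large for an exhaustive search. He also found that, for $N\le 1000$, exactly 30 curves are parametrized by units supported on rational torsion points. The following are among the problems left open in these two papers.

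\begin{enumerate}
\item Are there finitely or infinitely many $k$ for which the curve $X+X^{-1}+Y+Y^{-1}+k=0$ is parametrized by modular units?
\item What happens if the level of the units is arbitrary, or if $E$ is defined over $\C$?
\item Are there only finitely many curves over $\Q$ of given genus $g\ge2$ that are parametrized by modular units? This is a case of Conjecture 1.1 of \cite{bggp}.
\item Can the genus of the field generated by two modular units be bounded below in terms of their level?
\end{enumerate}
For elliptic curves we prove the following.

\begin{theorem}\label{t:elliptic}
Up to the action of $\GL_2(\Q)^+$, modular units generate only finitely many function fields of genus one over $\C$. In particular, only finitely many complex elliptic curves are parametrized by modular units.

Moreover, only finitely many elliptic curves over $\Q$, up to $\Q$-isomorphism, are parametrized over $\Q$ by units on $Y_1(M)$ for some $M$.
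\end{theorem}

The $j$-invariant of the curve in (1) is a non-constant rational function of $k$. So only finitely many $k\in\C$ occur in Zudilin's question.

Theorem \ref{t:elliptic} follows from a result on ramification that makes no reference to units. Let $C$ be a compact Riemann surface. By a \emph{parametrization} of $C$ we mean a map $\varphi\colon\H\cup\PP^1(\Q)\to C$ that induces a non-constant morphism $X_\Gamma\to C$ for some congruence subgroup $\Gamma\subset\SL_2(\Z)$. Two parametrizations are \emph{equivalent} if they differ by an isomorphism of the targets and a substitution $z\mapsto\alpha z$ with $\alpha\in\GL_2(\Q)^+$. The \emph{level} $N(\varphi)$ is the least $N$ such that some $\varphi\circ\alpha$ is invariant under $\Gamma_1(N)$. Put
$$\kappa(\varphi)=\frac1{\ind(\Gamma)}\sum_{\a}e_\varphi(\a),$$
where $\ind(\Gamma)$ is the degree of $X_\Gamma\to X(1)$, the sum is over the cusps of $X_\Gamma$, and $e_\varphi(\a)$ is the ramification index. This quantity does not depend on $\Gamma$.

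For the map $X_0(N)\to E$ attached to a rational newform, the indices $e_\varphi(\a)$ were studied by Brunault \cite{brunault-ram} and determined by Corbett and Saha \cite{cs}, who showed that they divide 24. A general parametrization may involve many newforms, their twists and their translates, and its individual indices are unbounded. Our main global result controls their sum.

\begin{theorem}\label{t:main}
Let $\varphi$ be a parametrization of a curve of positive genus. If $p^n>1$ exactly divides $N(\varphi)$, then
$$\kappa(\varphi)\le\frac{2}{(p+1)\,p^{\lceil n/2\rceil-1}}.$$
\end{theorem}

Equality holds for the identity map of $X_0(p)$. Now let $s(\varphi)$ be the number of points of $C$ outside $\varphi(\H)$, that is, the number of \emph{cuspidal fibres}. If $C$ has positive genus and its function field is generated by modular units, then $s(\varphi)\ge3$. Otherwise these units would lie in a cyclic group modulo constants, and would generate a rational field. So the next result contains Theorem \ref{t:elliptic} and gives a positive answer to (3).

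\begin{theorem}\label{t:fibres}
Let $\varphi$ be a parametrization of a curve $C$ of positive genus, with $s(\varphi)\ge1$. If $p^n>1$ exactly divides $N(\varphi)$, then
\begin{equation}\label{e:levelbound}
(p+1)\,p^{\lceil n/2\rceil-1}\le 202\,\gon(C)/s(\varphi),
\end{equation}
where $\gon(C)$ is the gonality over $\C$. Among curves of positive genus and bounded gonality:
\begin{enumerate}
\item[(a)] there are only finitely many equivalence classes of parametrizations with a cuspidal fibre;
\item[(b)] there are only finitely many curves over $\Q$ that receive, for some $M$, a non-constant $\Q$-morphism from $X_1(M)$ with a cuspidal fibre.
\end{enumerate}
\end{theorem}

We record two consequences. The first answers (4).

\begin{corollary}\label{c:genus}
Let $u,v$ be modular units such that $\C(u,v)$ has genus $g\ge1$, and let $N$ be the level of the corresponding parametrization. Then
$$g+3\ge\tfrac{3}{101}(p+1)\,p^{\lceil n/2\rceil-1}$$
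whenever $p^n>1$ exactly divides $N$. In particular $g+3\ge\frac1{71}\log N$.
\end{corollary}

\begin{corollary}\label{c:eichler}
Let $h\neq0$ be a cusp form of weight $2$ for a congruence subgroup. Then $z\mapsto\int_{i\infty}^zh(w)\,dw$ maps $\H$ onto $\C$, with finitely many exceptions $h$ up to scalars and the action of $\GL_2(\Q)^+$.
\end{corollary}

The proof of Theorem \ref{t:main} has three steps. First, Galois conjugation and the Hecke operators show that the leading exponent of $\varphi$ at a cusp involves only primes dividing the level. Galois conjugation is applied to cuspidal ramification in \cite{brunault-ram,cs}, and the Hecke stability of abelian subvarieties over $\Q$ is a basic tool of \cite{bggp}. Second, we bound the average of this exponent one prime at a time, by a unipotent orbital integral on $\SL_2(\Q_p)$. Third, we estimate that integral on the Bruhat--Tits tree. The last step is related to the cusp counts in \cite{cox-parry}. To deduce Theorem \ref{t:fibres} we compare the degree with the ramification in a cuspidal fibre, as in \cite{brunault-units}.

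In Brunault's original setting we can be much more precise.

\begin{theorem}\label{t:table}
Let $E/\Q$ have conductor $N$, and suppose that some non-constant $\Q$-morphism $X_1(N)\to E$ has at least three cuspidal fibres. Then $N<202000$. If in addition $E(\Q)$ has a torsion point of order at least $3$, then $N\le1000$.
\end{theorem}

Both hypotheses hold when $E$ is parametrized by units supported on rational torsion points \cite[\S2]{brunault-units}. Hence Table 1 of \cite{brunault-units} is complete. For $N\le1000$ we rely here on Brunault's computation, which we have not repeated. It assumes Stevens's conjecture on the Manin constant, for which see the recent preprint \cite{cln}.

We close with some remarks on the limits of these results. Positive genus is essential. For a prime $p\ge7$, put $\wp_a=\wp(a/p;z)$ and $u=(\wp_1-\wp_2)/(\wp_1-\wp_3)$. Then $u$ and $1-u$ are non-constant units on $Y_1(p)$ that generate a field of genus zero. The congruence condition is also essential, by Belyi's theorem. Finally, we do not list the finite sets in Theorem \ref{t:elliptic}. Nor do we decide whether a curve over $\Q$ parametrized by units on some $Y_1(M)$ is always parametrized by units on $Y_1(N)$, with $N$ its conductor.

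\subsection*{Notations}
We write $\H$ for the upper half plane, $\A_f$ for the finite adeles of $\Q$, $v_p$ for the $p$-adic valuation, and $e(z)=e^{2\pi iz}$. The slash operator is always of weight 2. We put
$$u^+(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad u^-(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad\epsilon=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.$$
We use the model of $X_1(N)$ over $\Q$ whose functions have rational Fourier coefficients at $\infty$. The Fricke involution identifies it with the other standard model.

\section{Local computations}

\subsection{Notations and background}
Fix a prime $p$, and put $G=\SL_2(\Q_p)$ and $K=K_p=\SL_2(\Z_p)$. The Haar measures on $\Q_p$ and $K$ give volume one to $\Z_p$ and $K$. Let $K(m)$ be the kernel of reduction modulo $m\Z_p$ on $K$. Let $K_1(p^n)$ consist of the elements of $K$ that are upper triangular unipotent modulo $p^n$. Conjugates are always taken under $\GL_2(\Q_p)$.

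\begin{lemma}\label{l:generate}
The group $K$ is a maximal subgroup of $G$. For $a,b\in\Z$, the group generated by $u^+(p^a\Z_p)$ and $u^-(p^b\Z_p)$ is $G$ if $a+b<0$. If $a+b\ge0$, it is $\delta K_1(p^{a+b})\delta^{-1}$ with $\delta=\diag(p^a,1)$.
\end{lemma}

\begin{proof}
By the Cartan decomposition, a subgroup strictly containing $K$ contains $\diag(p^i,p^{-i})$ for some $i>0$. It then contains $u^\pm(\Q_p)$, and so equals $G$.

For the rest, conjugate so that $a=0$. The groups $u^\pm(\Z_p)$ generate $K$, which settles the case $b\le0$. For $b>0$, use the Iwahori factorization of $K_1(p^b)$ and the identity
$$u^+(1)u^-(y)=u^-\Big(\frac y{1+y}\Big)\diag\big(1+y,(1+y)^{-1}\big)\,u^+\Big(\frac1{1+y}\Big).\qedhere$$
\end{proof}

\subsection{The unipotent mass}
Let $H$ be a proper open subgroup of $G$.

\begin{defn}
The \emph{unipotent mass} of $H$ is
$$m(H)=\int_K\vol\{x\in\Q_p:\ ku^+(x)k^{-1}\in H\}\,dk.$$
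\end{defn}

Our main local result is as follows.

\begin{theorem}\label{t:local}
There is an integer $j\ge0$ with the following properties.
\begin{enumerate}
\item $H$ contains a conjugate of $K_1(p^{2j})$.
\item If $j=0$ then $m(H)=1$. If $j\ge1$ then $m(H)\le 2/((p+1)p^{j-1})$.
\item If $\epsilon$ normalises $H$, then $H\supset\delta K(2p^{2j})\delta^{-1}$ for some $\delta=\diag(p^a,1)$.
\end{enumerate}
In particular, $m(H)\le1$.
\end{theorem}

\subsubsection{Basic properties}
For a non-zero column vector $\xi\in\Q_p^2$, consider the transvections $t_\xi(x)\colon\eta\mapsto\eta+x\det(\xi,\eta)\xi$, and put
$$\tau_H(\xi)=\vol\{x\in\Q_p:\ t_\xi(x)\in H\}.$$
The set on the right is an open subgroup of $\Q_p$, and it is proper by Lemma \ref{l:generate}. So $\tau_H$ takes values in $p^\Z$. It is constant on $H$-orbits, hence locally constant. For $\lambda\in\Q_p^\times$ and $g\in\GL_2(\Q_p)$ we have $t_{\lambda\xi}(x)=t_\xi(\lambda^2x)$ and $gt_\xi(x)g^{-1}=t_{g\xi}(x/\det g)$. Therefore
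\begin{equation}\label{e:tau}
\tau_H(\lambda\xi)=|\lambda|^{-2}\tau_H(\xi),\qquad\tau_{gHg^{-1}}(g\xi)=|\det g|^{-1}\tau_H(\xi).
\end{equation}

Define a measure on $\PP^1(\Q_p)$ by $d\nu_H(z)=\frac p{p+1}\tau_H\binom z1\,dz$.

\begin{lemma}\label{l:measure}
We have $g_*\nu_H=\nu_{gHg^{-1}}$ for all $g\in\GL_2(\Q_p)$. The measure $\nu_K$ is the $K$-invariant probability measure. The density of $\nu_H$ with respect to $\nu_K$, at the line through a primitive vector $\xi\in\Z_p^2$, is $\tau_H(\xi)$. The total mass of $\nu_H$ is $m(H)$.
\end{lemma}

\begin{proof}
If $g$ has bottom row $(c,d)$, then $d(gz)=|\det g|\,|cz+d|^{-2}dz$. Together with \eqref{e:tau}, this gives the first assertion. Since $\tau_K=1$ on primitive vectors, $\nu_K$ has mass $\frac p{p+1}(1+p^{-1})=1$, and the next two assertions follow. For the last, note that $ku^+(x)k^{-1}=t_\xi(x)$ when $\xi$ is the first column of $k$.
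\end{proof}

\subsection{The proof of Theorem \ref{t:local}}
Write $m=m(H)$. A vertex of the Bruhat--Tits tree, represented by a lattice $L\subset\Q_p^2$, divides $\PP^1(\Q_p)$ into $p+1$ \emph{branches}. These are the fibres of the reduction map to $\PP(L/pL)$, and they correspond to the neighbours of the vertex.

Start at $\Z_p^2$. Whenever some branch has $\nu_H$-measure greater than $m/2$, move to the corresponding neighbour. This walk never backtracks, since the branch behind it has measure less than $m/2$. It cannot continue for ever, since $\nu_H$ has no atoms. So it stops at a lattice $L$ all of whose branches have measure at most $m/2$.

By Lemma \ref{l:measure}, in proving (1) and (2) we may conjugate $H$ so that $L=\Z_p^2$. Let $\xi_1$ be a primitive vector maximising $\tau_H$. Let $\xi_2$ maximise $\tau_H$ among the primitive vectors outside the branch of $\xi_1$, and write $\tau_H(\xi_2)=p^{-j}$. The complement of that branch has $\nu_H$-measure at least $m/2$, and $\nu_K$-measure $p/(p+1)$. Hence
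\begin{equation}\label{e:half}
\frac m2\le\frac p{p+1}\,p^{-j}.
\end{equation}
The vectors $\xi_1,\xi_2$ form a basis of $L$, and in this basis $H$ contains $u^\pm(p^j\Z_p)$. Since $H\ne G$, Lemma \ref{l:generate} gives $j\ge0$ and proves (1). If $j=0$, then $H=K$ by maximality, so $m=1$. Together with \eqref{e:half}, this proves (2).

The same lemma shows that $H$ contains every $\gamma\in G$ with $(\gamma-1)L\subset p^{2j}L$. Return to the original coordinates, and suppose that $\epsilon$ normalises $H$. Then $\epsilon$ preserves $\nu_H$ and fixes the starting vertex. At each step the branch of measure greater than $m/2$ is unique, so $\epsilon$ fixes the whole walk. Thus $\epsilon L=L$.

Let $L'$ be the sum of the intersections of $L$ with the two coordinate axes. Then $2L\subset L'\subset L$. So $(\gamma-1)L'\subset2p^{2j}L'$ implies $(\gamma-1)L\subset p^{2j}L$, and (3) follows.\qed

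\subsection{Leading values of Whittaker newforms}
This subsection is needed only for Theorem \ref{t:table}. Let $\pi$ be the component at $p$ of an elliptic curve over $\Q$, with conductor exponent $n=a(\pi)\ge2$. Let $W$ be its Whittaker newform, normalised as in \cite{cs}.

Fix $0\le l\le n/2$. For $t\in\Z$ and $v\in\Z_p^\times$, expand
$$W\begin{pmatrix}0&p^t\\-1&-vp^{-l}\end{pmatrix}=\sum_\mu c_{t,l}(\mu)\mu(v),$$
where $\mu$ runs over the characters of $\Q_p^\times$ with $\mu(p)=1$ and $a(\mu)\le l$. For the least $t$ at which this function of $v$ is non-zero, put
$$\beta_p(l)=\sum_\mu|c_{t,l}(\mu)|^2.$$
Mean squares of this kind were also computed in \cite{nps}.

\begin{lemma}\label{l:beta}
\begin{enumerate}
\item If $l<n/2$, or if $\pi$ is twist-minimal, then $\beta_p(l)=1$.
\item Let $p$ be odd, $n=2$, and $\pi$ not twist-minimal. If $\pi$ is a quadratic twist of a representation of conductor exponent at most $1$, then $\beta_p(1)=1-\frac{p+1}{p(p-1)}$. Otherwise $\beta_p(1)=1-\frac2{p-1}$.
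\item Let $p=3$, $n=4$, and $\pi$ not twist-minimal. Then $\pi$ is a principal series representation and $\beta_3(2)=2/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $L(s,\pi)=1$, and the basic identity of \cite{saha}, as stated in \cite[Proposition 2.18]{cs}, reads
$$\varepsilon(\tfrac12,\mu\pi)\sum_tc_{t,l}(\mu)\,p^{(t+a(\mu\pi))(1/2-s)}=\mathfrak G(p^{-l},\mu^{-1})\,\frac{L(s,\mu\pi)}{L(1-s,\mu^{-1}\pi)},$$
where $\mathfrak G$ is a Gauss sum. By \cite[Lemma 2.3]{cs}, the weights $w(\mu)=|\mathfrak G(p^{-l},\mu^{-1})|^2$ add up to $1$. For $l\ge2$ they are spread equally over the characters with $a(\mu)=l$. For $l=1$ and $\mu\neq1$ we have $w(\mu)=p/(p-1)^2$.

If $w(\mu)\ne0$, the first non-zero coefficient occurs at $t=-a(\mu\pi)-\deg L(s,\mu\pi)$. Its squared modulus is $w(\mu)\lambda(\mu)$, where
\begin{itemize}
\item $\lambda(\mu)=1$ if $L(s,\mu\pi)=1$;
\item $\lambda(\mu)=p^{-1}$ if $\mu\pi$ is induced from one ramified and one unramified character;
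\item $\lambda(\mu)=p^{-2}$ if $\mu\pi$ is unramified, or an unramified twist of Steinberg.
\end{itemize}

In (1), every twist has $a(\mu\pi)=n$ and trivial $L$-factor; see \cite[Lemma 2.7]{cs}. In (2), every $\mu$ first contributes at $t=-2$. In the quadratic case exactly one $\mu$ has $\lambda(\mu)\neq1$, with value $p^{-2}$. In the other case exactly two do, with value $p^{-1}$. This gives the stated formulas.

In (3), a twist that lowers the conductor has $a(\mu)=a(\mu^2)=2$. A supercuspidal representation with central character $\mu^2$ has conductor exponent at least 4 \cite[\S2.1]{cs}, and quadratic twists of Steinberg have exponent at most 2. So $\pi=\chi\boxplus\chi^{-1}$ with $a(\chi)=2$. On $\Z_3^\times$, the four characters of conductor 9 are $\chi^{\pm1}$ and their quadratic twists. All first contribute at $t=-3$, with $\lambda(\mu)=\frac13,\frac13,1,1$. The average is $2/3$.
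\end{proof}

\section{Global results}
All parametrizations in this section have targets of positive genus.

\subsection{The adelic action on cusp forms}
Let $\Sc=\bigcup_MS_2(\Gamma(M))$. Each $h\in\Sc$ has an expansion $\sum_{r}a_h(r)e(rz)$ over positive rationals $r$ of bounded denominator. By strong approximation, the slash action of $\SL_2(\Q)$ extends uniquely to a smooth right action of $\SL_2(\A_f)$ on $\Sc$. For $x\in\Q_p$, the element $u^+(x)$ multiplies $a_h(r)$ by $\psi_p(rx)$, where $\psi_p$ is a character of $\Q_p$ with kernel $\Z_p$.

Let $V\subset\Sc$ be a non-zero finite-dimensional subspace. Its \emph{support} $\Sigma(V)$ is the set of $r$ such that $a_h(r)\neq0$ for some $h\in V$. Put
$$d_p(V)=\min\{v_p(r):\ r\in\Sigma(V)\},$$
and let $H_p(V)$ be the pointwise stabiliser of $V$ in $\SL_2(\Q_p)$. Then $u^+(x)\in H_p(V)$ exactly when $x\in p^{-d_p(V)}\Z_p$. So $H_p(V)$ is a proper open subgroup. For $\alpha$ in $\SL_2(\Q_p)$ or in $\GL_2(\Q)^+$, we have $H_p(V|\alpha)=\alpha^{-1}H_p(V)\alpha$. Consequently
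\begin{equation}\label{e:mass}
m(H_p(V))=\int_{K_p}p^{\,d_p(V|k)}\,dk.
\end{equation}

For a parametrization $\varphi$ of $C$, let $V(\varphi)$ be the space of $h\in\Sc$ such that $h(z)\,dz$ is the pullback of a holomorphic differential on $C$. Note that $V(\varphi\circ\alpha)=V(\varphi)|\alpha$.

\begin{lemma}\label{l:descent}
If $V(\varphi)\subset S_2(\Gamma_1(N))$, then $\varphi$ is $\Gamma_1(N)$-invariant.
\end{lemma}

\begin{proof}
Embed $C$ in its Jacobian. For $\gamma\in\Gamma_1(N)$, the map $\varphi\circ\gamma-\varphi$ has zero derivative, so it is constant. It vanishes if $\gamma$ fixes a cusp. Thus $\varphi$ is invariant under $u^+(1)$, under $u^-(N)$, and under $\Gamma(M)$ for some multiple $M$ of $N$. These generate $\Gamma_1(N)$, by Lemma \ref{l:generate} and the Chinese remainder theorem.
\end{proof}

\begin{lemma}\label{l:level}
Let $n_p\ge0$ be the least integer such that $H_p(V(\varphi))$ contains a conjugate of $K_1(p^{n_p})$. Then $N(\varphi)=\prod_pp^{n_p}$.
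\end{lemma}

\begin{proof}
Write $H_p=H_p(V(\varphi))$ and $N'=\prod_pp^{n_p}$. If $\varphi\circ\alpha$ is $\Gamma_1(N)$-invariant, then $\alpha^{-1}H_p\alpha\supset K_1(p^{v_p(N)})$ for all $p$. So $N'$ divides $N(\varphi)$.

Conversely, choose $g\in\GL_2(\A_f)$ with $g_p^{-1}H_pg_p\supset K_1(p^{n_p})$ for all $p$. By strong approximation, $g=\alpha k$ with $\alpha\in\GL_2(\Q)^+$ and $k\in\GL_2(\hat\Z)$ upper triangular modulo $N'$. Since $k_p$ normalises $K_1(p^{n_p})$, we get $\alpha^{-1}H_p\alpha\supset K_1(p^{n_p})$ for all $p$. Hence $V(\varphi\circ\alpha)\subset S_2(\Gamma_1(N'))$, and Lemma \ref{l:descent} applies.
\end{proof}

\subsection{Supports of Fourier expansions}
For a finite set of primes $T$ and a positive rational $r$, put $r_T=\prod_{p\in T}p^{v_p(r)}$. Define
$$o_T(V)=\min\{r_T:\ r\in\Sigma(V)\},\qquad K_T=\prod_{p\in T}K_p.$$

\subsubsection{Removing the good primes}
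The following property fails for general subspaces of $\Sc$. It is here that we use the fact that $V(\varphi)$ comes from an abelian variety.

\begin{proposition}\label{p:hecke}
Let $\varphi$ be $\Gamma(M)$-invariant, and let $T$ be the set of primes dividing $M$. If $r\in\Sigma(V(\varphi))$, then $r_T\in\Sigma(V(\varphi))$.
\end{proposition}

\begin{proof}
The map $z\mapsto\varphi(Mz)$ is $\Gamma_1(M^2)$-invariant. Its space of forms $V$ has support $M\,\Sigma(V(\varphi))\subset\Z$, so it suffices to treat $V$.

Let $J=J_1(M^2)$, and let $B$ be the identity component of the kernel of the induced map $J_\C\to\Jac(C)$. Identify $S_2(\Gamma_1(M^2))$ with the cotangent space of $J_\C$, so that $V$ is the annihilator of $\operatorname{Lie}B$. For $\sigma\in\Aut(\C)$, the annihilator of $\operatorname{Lie}\sigma B$ is $\sigma V$, where $\sigma$ acts on Fourier coefficients.

The space $U=\sum_\sigma\sigma V$ has the same support as $V$. It is the annihilator of $\operatorname{Lie}B_0$, where $B_0$ is the identity component of $\bigcap_\sigma\sigma B$. The abelian subvariety $B_0$ is defined over $\Q$.

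Now $J$ is $\Q$-isogenous to a product of powers of the newform varieties $A_f$. These are pairwise non-isogenous over $\Q$, and $\operatorname{End}_\Q(A_f)\otimes\Q$ is the coefficient field of $f$; see \cite{ribet} and \cite[\S3]{bggp}. For $(n,M)=1$, the operator $T_n$ acts on the $f$-isotypic factor as the scalar $a_f(n)$. It is therefore central in $\operatorname{End}_\Q(J)\otimes\Q$. By Poincar\'e reducibility, $B_0$ is the image of a $\Q$-endomorphism of $J$. So $T_n$ preserves $B_0$, and hence $U$.

Finally, write $r=r_Tn$, and take $h\in U$ with $a_h(r)\ne0$. Since $(r_T,n)=1$, the coefficient of $T_nh$ at $r_T$ is $a_h(r)$. Thus $r_T\in\Sigma(U)=\Sigma(V)$.
\end{proof}

\subsubsection{Averaging over the cusps}
The minima $d_p(V)$ for different primes need not be attained at the same $r$. We therefore minimise the valuations one after another.

\begin{proposition}\label{p:average}
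Let $V\subset\Sc$ be non-zero and finite-dimensional, and let $p\in T$. Then
$$\int_{K_T}o_T(V|k)\,dk\le m(H_p(V))\le1.$$
\end{proposition}

\begin{proof}
The second inequality is part of Theorem \ref{t:local}. We prove the first by induction on $\#T$, noting that the integral equals 1 when $T$ is empty.

Put $T'=T\setminus\{p\}$. Fix $k_p\in K_p$, and put $d=d_p(V|k_p)$. Let $P$ be the identity operator minus the average over $u^+(p^{-d-1}\Z_p)$. It keeps the terms of a Fourier expansion with $v_p(r)\le d$ and deletes the others. So $V'=P(V|k_p)$ is non-zero.

The operator $P$ commutes with every $k'\in K_{T'}$. Hence
$$\Sigma(V'|k')=\{r\in\Sigma(V|k_pk'):\ v_p(r)\le d\},$$
and so $o_T(V|k_pk')\le p^d\,o_{T'}(V'|k')$. By the inductive hypothesis for $V'$, the integral of the right side over $k'$ is at most $p^d$. Now integrate over $k_p$ and use \eqref{e:mass}.
\end{proof}

\subsubsection{Reduction to the unipotent mass}

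\begin{corollary}\label{c:key}
For every parametrization $\varphi$ and every prime $p$, we have $\kappa(\varphi)\le m(H_p(V(\varphi)))$.
\end{corollary}

\begin{proof}
Choose $M\ge3$, divisible by $p$, such that $\varphi$ is $\Gamma(M)$-invariant. Let $T$ be the set of primes dividing $M$, and put $V=V(\varphi)$. Every cusp of $X(M)$ has width $M$. The holomorphic differentials on $C$ have no common zero, so
$$e_\varphi(\gamma\infty)=M\min\Sigma(V|\gamma)\qquad(\gamma\in\SL_2(\Z)).$$
There are $\ind(\Gamma(M))/M$ cusps. Thus $\kappa(\varphi)$ is the average of $\min\Sigma(V|\gamma)$ over $\gamma\in\SL_2(\Z/M\Z)$.

Proposition \ref{p:hecke}, applied to $\varphi\circ\gamma$, gives $\min\Sigma(V|\gamma)\le o_T(V|\gamma)$. The group $K_T$ acts on $S_2(\Gamma(M))$ through its quotient $\SL_2(\Z/M\Z)$, so Proposition \ref{p:average} finishes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{t:main} and \ref{t:fibres} and their corollaries}
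For each $p$, let $j_p$ be the integer that Theorem \ref{t:local} attaches to $H_p(V(\varphi))$.

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:level} and Theorem \ref{t:local}(1), we have $n\le2j_p$. So $j_p\ge\lceil n/2\rceil\ge1$. Now apply Corollary \ref{c:key} and Theorem \ref{t:local}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fibres}]
Abramovich \cite{abramovich} proved that $\gon(X_\Gamma)\ge\lambda_1\ind(\Gamma)/24$, and one may take $\lambda_1=975/4096$ by \cite{kim-sarnak}. Hence $\gon(C)\deg\varphi\ge\ind(\Gamma)/101$. On the other hand, the ramification indices in each cuspidal fibre add up to $\deg\varphi$. So
\begin{equation}\label{e:kappalower}
\kappa(\varphi)\ge\frac{s(\varphi)\deg\varphi}{\ind(\Gamma)}\ge\frac{s(\varphi)}{101\gon(C)}.
\end{equation}
With Theorem \ref{t:main}, this gives \eqref{e:levelbound}.

Suppose now that $\gon(C)$ is bounded. Then $N(\varphi)$ is bounded, so we may assume that $\varphi$ is defined on one fixed curve $X_1(N)$. Its degree is bounded, by \eqref{e:kappalower} and the inequality $\kappa(\varphi)\le1$. A function field of one variable over $\C$ has only finitely many subfields of positive genus and bounded index (Tamme; see \cite{kani}). This proves (a).

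For (b), let $\varphi\colon X_1(M)\to C$ be defined over $\Q$. Put $h^*(z)=\overline{h(-\bar z)}$. The space $V(\varphi)$ has a basis with rational coefficients, so it is stable under $h\mapsto h^*$. The identity $(h|\gamma)^*=h^*|\epsilon\gamma\epsilon$ holds on $\SL_2(\Q)$, and hence on $\SL_2(\A_f)$. Thus $\epsilon$ normalises each $H_p(V(\varphi))$.

By Theorem \ref{t:local}(3), there is a rational $t>0$ such that the forms attached to $\varphi(tz)$ lie in $S_2(\Gamma(M_0))$, where $M_0=2\prod_pp^{2j_p}$. The integer $M_0$ is bounded, by \eqref{e:kappalower}, Corollary \ref{c:key} and Theorem \ref{t:local}(2). By Lemma \ref{l:descent}, the map $\varphi(tM_0z)$ is $\Gamma_1(M_0^2)$-invariant.

Rescaling $z$ preserves the rationality of Fourier coefficients. So $\Q(C)$ embeds in $\Q(X_1(M_0^2))$. As in (a), there are finitely many possibilities for the subfield $\C(C)$. Each of them determines $\Q(C)=\C(C)\cap\Q(X_1(M_0^2))$.
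\end{proof}

\begin{proof}[Proof of Corollary \ref{c:genus}]
Use \eqref{e:levelbound} with $s(\varphi)\ge3$ and $\gon(C)\le(g+3)/2$. This gives the first inequality, and shows that $N$ divides $\lcm(1,\dots,\lfloor B\rfloor)^2$ for $B=101(g+3)/3$. The Chebyshev-type bound $\log\lcm(1,\dots,\lfloor B\rfloor)<1.04B$ gives the second.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:eichler}]
Let $F$ be the integral of $h\in S_2(\Gamma(M))$, and let $\Lambda$ be its group of periods. Then $\Lambda$ spans $\C$ over $\R$, since $X(M)$ carries no non-constant harmonic function. Suppose that the closed $\Lambda$-invariant set $\Omega=\C\setminus F(\H)$ is non-empty.

If $\Lambda$ is not discrete, then its closure contains a real line $\ell$. Choose $\lambda\in\Lambda\setminus\ell$. Then $\Omega$ contains a translate of $\ell+\Z\lambda$, so the connected set $F(\H)$ lies in a strip parallel to $\ell$. This contradicts its invariance under $\lambda$. So $\Lambda$ is a lattice, and $F$ defines a parametrization of $\C/\Lambda$ with a cuspidal fibre. Now apply Theorem \ref{t:fibres}(a).
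\end{proof}

\subsection{Proof of Theorem \ref{t:table}}
Let $f$ be the newform of $E$, let $F=2\pi i\int f\,dz$, and write $N=\prod_pp^{n_p}$. The given morphism $\varphi$ pulls a N\'eron differential back to $c_\varphi\,dF$, where $c_\varphi$ is a non-zero integer \cite[Theorem 1.6]{stevens}. At a cusp $\a$ of $X_0(N)$, with its standard local parameter $q_\a$, write
$$F=F(\a)+b_\a q_\a^{e_\a}+\cdots,\qquad b_\a\ne0.$$

Let $\a$ have denominator $\prod_pp^{l_p}$. By \cite[Theorem 1.1]{cs}, we have $e_\a=\prod_pe_p(l_p)$, where $e_p(l)=1$ apart from two cases:
\begin{itemize}
\item $p=3$, $n_3=2l=4$ and $\pi_3$ is a principal series; here $e_3(l)=3$;
\item $p=2$ and $n_2=2l\in\{4,6,8\}$; here $e_2(l)\le8$, and $e_2(l)\le4$ if $n_2\le6$.
\end{itemize}
In these cases we call $p$ \emph{exceptional}. The cusps with $l_p=n_p/2$ make up one half of all cusps in the first case, and one third in the second.

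The number of cusps is at most $\ind(\Gamma_0(N))/\sqrt N$, as one checks on prime powers. So $\kappa(\varphi)\le2\cdot\frac{10}3N^{-1/2}$. By \eqref{e:kappalower} we have $\kappa(\varphi)\ge3/202$. Hence $N\le(4040/9)^2<202000$.

\subsubsection{An area inequality}
Let $A$ be the covolume of the N\'eron lattice of $E$, and put $\rho=\exp(-4\pi/\sqrt N)$.

\begin{lemma}\label{l:area}
We have $A\sum_\a e_\a\ge3\pi\sum_\a e_\a|b_\a|^2\rho^{e_\a}$, where $\a$ runs over the cusps of $X_0(N)$.
\end{lemma}

\begin{proof}
For a cusp $\xi=a/c$ in lowest terms, put $w_\xi=N/(c^2,N)$ and
$$y_\xi(z)=\frac{\operatorname{Im}z}{w_\xi|cz-a|^2},$$
so that $|q_\xi|=\exp(-2\pi y_\xi)$. For $\xi'=a'/c'\neq\xi$ we have
$$y_\xi\,y_{\xi'}\le\frac1{w_\xi w_{\xi'}(ac'-a'c)^2}\le\frac1N.$$
The first inequality is seen by moving $\xi$ to $\infty$. For the second, if $v_p(c)\le v_p(c')$, then $p^{n_p}$ divides $w_\xi(ac'-a'c)^2$.

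So the discs $|q_\a|^2<\rho$ are embedded in $X_0(N)$ and pairwise disjoint. Integrating over them gives
$$D:=\int_{X_0(N)}|F'|^2\,dx\,dy\ge\pi\sum_\a e_\a|b_\a|^2\rho^{e_\a}.$$
Let $\delta$ be the degree of $X_1(N)\to X_0(N)$. Then $A\deg\varphi=c_\varphi^2\delta D$ and $3\deg\varphi\le\delta\sum_\a e_\a$. The lemma follows.
\end{proof}

Put $\beta_p(0)=1$ when $n_p=1$, and extend $\beta_p$ by $\beta_p(n_p-l)=\beta_p(l)$. By the product formula of \cite[Proposition 3.3]{cs}, $|b_\a|$ is the product over $p\mid N$ of the moduli of the leading Whittaker values. We average over the numerator of $\a$, and use the Atkin--Lehner involutions to arrange that $l_p\le n_p/2$. This shows that the mean of $|b_\a|^2$ over the cusps of denominator $\prod_pp^{l_p}$ is $\prod_p\beta_p(l_p)$.

For non-exceptional $p\mid N$, let $\theta_p$ be the mean of $\beta_p(l_p)$ over all cusps. Let $\Theta$ be the product of these $\theta_p$. By Lemma \ref{l:beta}, $\theta_p=1$ except in the two cases of part (2) of that lemma. There $\theta_p$ equals $1-1/p$ and $(p-1)/(p+1)$ respectively. Lemma \ref{l:area} now gives
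\begin{equation}\label{e:area}
A\ge3\pi R\,\Theta,\qquad R=\begin{cases}\rho&\text{if no prime is exceptional,}\\(\rho+2\rho^3)/4&\text{if only 3 is exceptional,}\\\rho/3&\text{if only 2 is exceptional and }n_2\le6.\end{cases}
\end{equation}
In the last case we have discarded the contribution of the ramified cusps.

A Weierstrass equation with discriminant $\Delta$ and period ratio $\tau$ has a period lattice of covolume $4\pi^2\operatorname{Im}(\tau)|\eta(\tau)|^4|\Delta|^{-1/6}$. This is at most $14.05\,|\Delta|^{-1/6}$; see \cite{watkins}. Taking $\Delta$ to be the minimal discriminant of $E$, we obtain
\begin{equation}\label{e:disc}
|\Delta|^{1/6}\,\Theta\le1.491/R.
\end{equation}

\subsubsection{Curves with rational torsion}
Suppose that $N>1000$, so that $\rho>0.672$. By Mazur's theorem, we may assume that $E(\Q)$ has a point $P$ of order $d\in\{3,4,5,7\}$.

At an additive prime $p\nmid d$, the group $\langle P\rangle$ injects into the component group. So either $d=3$ and the reduction type is IV or IV$^*$, or $d=4$ and the type is I$_\nu^*$. In both cases $n_p=2$; see \cite[Chapter IV]{silverman}. Therefore 3 can be exceptional only if $d=3$, and 2 only if $d=4$.

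\subsubsection*{No exceptional prime}
Consider the numbers $p^{(v_p(\Delta)-n_p)/6}\theta_p$. If $\theta_p=1$, this number is at least 1. If $\theta_p=1-1/p$, then $v_p(\Delta)\ge6$, and it is again at least 1.

Now let $\theta_p=(p-1)/(p+1)$. Then inertia acts through a cyclic group of order 3, 4 or 6, and this order divides $p-1$. If $p\ne d$, then $d=3$, $p\ge7$ and $v_p(\Delta)\ge4$, so the number is at least 1. If $p=d=7$, it is at least $3/4$. If $p=d=5$, then $v_5(\Delta)\ge3$, and it is at least $5^{1/6}\cdot\frac23>\frac34$.

Hence $|\Delta|^{1/6}\Theta R\ge\frac34N^{1/6}\rho>1.59$, contrary to \eqref{e:disc}.

\subsubsection*{The prime 3 is exceptional}
Here $R>0.3197$, so $|\Delta|\Theta^6<10300$. A prime with $\theta_p<1$ would contribute at least $7^4(3/4)^6>427$ to the left side. This is impossible, because $81\mid\Delta$. So $|\Delta|<10300$.

Since $d=3$ and the reduction at 3 is additive, $E$ has a minimal equation
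$$Y^2+3aXY+bY=X^3,\qquad b>0,\qquad\Delta=27b^3(a^3-b).$$
As $\pi_3$ is a principal series of conductor $3^4$, inertia at 3 acts through a group of order dividing 6. So $v_3(\Delta)$ is even. Thus $b^3|a^3-b|$ is at most 381 and has odd 3-adic valuation.

For $b=1$, the possible multiples of 3 are $9$, $63$, $126$ and $342$, all of valuation 2. For $2\le b\le7$, the possible pairs $(b,|a^3-b|)$ are
$$(2,3),\ (2,6),\ (3,2),\ (3,4),\ (3,5),\ (3,11),\ (4,3),\ (5,3).$$
Since $n_2\le2$, each of these gives $N\le81\cdot11<1000$, a contradiction.

\subsubsection*{The prime 2 is exceptional}
The reduction at 2 is additive, so $a_1$ and $a_3$ are even in a minimal equation. Complete the square and move $2P$ to the origin. This gives a minimal equation
$$Y^2=X\big(X^2+(a^2-2b)X+b^2\big),\qquad a>0,$$
with $\Delta=16a^2b^4c$, where $c=a^2-4b$.

The quotient by $2P$ is the curve $Y^2=X(X-a^2)(X-c)$. It is a quadratic twist of a Frey curve whose conductor exponent at 2 is at most 5 \cite{diamond-kramer}. Hence $n_2\le6$. If $a$ is odd, then the twist is by an odd integer, and so $n_2=4$. In all cases $R>0.224$.

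The quotient equation has discriminant $256a^4b^2c^2$, and its period lattice has covolume $A/2$. So $A\le14.05\,(2a^2|bc|)^{-1/3}$. From \eqref{e:area} and \eqref{e:disc} we get
$$a^2|bc|\,\Theta^3<148,\qquad|\Delta|\,\Theta^6<87000.$$

Let $N'$ be the odd part of $N$. Every odd multiplicative prime divides $abc$. Every odd additive prime divides $a$, $b$ and $c$, so it contributes at least $p^4(1-1/p)^3\ge\frac83p^2$ to $a^2|bc|\Theta^3$. There are three cases.
\begin{itemize}
\item If $a$ is even, then $16\mid a^2c$. So $N'\le9$ and $N\le576$.
\item If $a>1$ is odd, then $\frac83N'<148$. So $N\le16\cdot55=880$.
\item If $a=1$, then $\Theta=1$ and $16b^4|1-4b|<87000$. So $|b|\le4$, which gives $N'\le39$ and $N\le624$.
\end{itemize}
Each case contradicts $N>1000$. This proves Theorem \ref{t:table}.\qed

\begin{thebibliography}{BGGP05}

\bibitem[Abr96]{abramovich} D. Abramovich, \emph{A linear lower bound on the gonality of modular curves}, Internat. Math. Res. Notices (1996), no. 20, 1005--1011.

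\bibitem[BGGP05]{bggp} M. Baker, E. Gonz\'alez-Jim\'enez, J. Gonz\'alez and B. Poonen, \emph{Finiteness results for modular curves of genus at least 2}, Amer. J. Math. \textbf{127} (2005), 1325--1387.

\bibitem[Bru16a]{brunault-ram} F. Brunault, \emph{On the ramification of modular parametrizations at the cusps}, J. Th\'eor. Nombres Bordeaux \textbf{28} (2016), 773--790.

\bibitem[Bru16b]{brunault-units} F. Brunault, \emph{Parametrizing elliptic curves by modular units}, J. Aust. Math. Soc. \textbf{100} (2016), 33--41; arXiv:1504.00999.

\bibitem[CLN26]{cln} Z. Chi, S. Liu and P. Nie, \emph{On the Manin constant}, arXiv:2610.25672.

\bibitem[CP84]{cox-parry} D. A. Cox and W. R. Parry, \emph{Genera of congruence subgroups in $\Q$-quaternion algebras}, J. Reine Angew. Math. \textbf{351} (1984), 66--112.

\bibitem[CS18]{cs} A. Corbett and A. Saha, \emph{On the order of vanishing of newforms at cusps}, Math. Res. Lett. \textbf{25} (2018), 1771--1804; numbering as in arXiv:1609.08939.

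\bibitem[DK95]{diamond-kramer} F. Diamond and K. Kramer, \emph{Modularity of a family of elliptic curves}, Math. Res. Lett. \textbf{2} (1995), 299--304.

\bibitem[Kan86]{kani} E. Kani, \emph{Bounds on the number of non-rational subfields of a function field}, Invent. Math. \textbf{85} (1986), 185--198.

\bibitem[KS03]{kim-sarnak} H. Kim and P. Sarnak, \emph{Refined estimates towards the Ramanujan and Selberg conjectures}, Appendix 2 to H. Kim, J. Amer. Math. Soc. \textbf{16} (2003), 139--183.

\bibitem[NPS14]{nps} P. Nelson, A. Pitale and A. Saha, \emph{Bounds for Rankin--Selberg integrals and quantum unique ergodicity for powerful levels}, J. Amer. Math. Soc. \textbf{27} (2014), 147--191.

\bibitem[Rib80]{ribet} K. Ribet, \emph{Twists of modular forms and endomorphisms of abelian varieties}, Math. Ann. \textbf{253} (1980), 43--62.

\bibitem[Sah16]{saha} A. Saha, \emph{Large values of newforms on $\GL(2)$ with highly ramified central character}, Int. Math. Res. Not. (2016), no. 13, 4103--4131.

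\bibitem[Sil94]{silverman} J. H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Graduate Texts in Mathematics 151, Springer, 1994.

\bibitem[Ste89]{stevens} G. Stevens, \emph{Stickelberger elements and modular parametrizations of elliptic curves}, Invent. Math. \textbf{98} (1989), 75--106.

\bibitem[Wat04]{watkins} M. Watkins, \emph{Explicit lower bounds on the modular degree of an elliptic curve}, arXiv:math/0408126.

\bibitem[Zud14]{zudilin} W. Zudilin, \emph{Regulator of modular units and Mahler measures}, Math. Proc. Cambridge Philos. Soc. \textbf{156} (2014), 313--326.

\end{thebibliography}
\end{document}
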